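\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\obs}{\mathrm{obs}}

\begin{document}

\title{\bf Ordinal outcomes under several treatments: Sharp bounds, their limits, and exact randomization inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With two treatments and an ordinal outcome, the proportion of units that benefit has explicit sharp bounds. With more treatments, one asks instead how many units respond monotonically to dose, rank the treatments in a given way, or do best under a given treatment. We derive closed-form sharp bounds for the probability of any system of pairwise comparisons among any number of potential outcomes. The lower bound comes from the best box inside the event, the upper bound is a shortest path, and finite populations attain both. This class is maximal: admitting any other ordinal relation makes the upper bound NP-hard. Moreover, some ordinal parameter of three treatments has no closed-form sharp bound at all. For inference, we prove that Fisher's randomization test, with any statistic increasing in the concordant pairs, is valid for the composite null hypothesis of monotone response with any number of doses. The same argument gives confidence limits with finite-sample design-based coverage. They exceed the sharp bounds by at most order $N^{-1/2}$ on average, uniformly in the number of categories.
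\end{abstract}

\section{Introduction}

Many experiments with ordinal outcomes have more than two arms. A clinical trial grades symptoms at several doses, a school district compares several curricula, and a tasting panel rates several products. The investigator may want the share of patients who never do worse on a higher dose, or the share of students for whom a given curriculum is best. These quantities need no distances between categories. They do involve all the potential outcomes of a unit, whereas randomization identifies only the marginal distributions.

For two arms the problem is well understood. \citet{LDD} gave explicit sharp bounds on the probabilities of benefit and of strict benefit. Their formulas are ordinal counterparts of those of \citet{Mak}, \citet{Rus} and \citet{FP}. \citet{LZD} treated the relative treatment effect, and \citet{GSJ} considered confounding and noncompliance. \citet{LDD} left open which other parameters have explicit bounds. They also noted that their bootstrap intervals lack a complete theory.

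Less is known for $K$ arms. With $J$ categories, the linear program defining a sharp bound has $J^K$ variables. Optimal transport methods apply \citep{GGQ}, but the general problem is hard \citep{AB}. \citet{SL} proved the sharpness of formulas for probabilities of causation, where each potential outcome involved is required to take a specified value. The closest work to ours is that of \citet{KT}. They bounded the probability of a ranking, and the probability that a treatment is best, by combining two-arm bounds, and remarked that the resulting intervals are not sharp for $K>2$.

There is a parallel gap in inference. For two arms, \citet{CDLM} showed that many Fisher randomization tests are valid when all effects have one sign; see also \citet{Ros}. For monotonicity across several exposure levels, in settings with spillovers, \citet{HLT} combined tests of adjacent contrasts and \citet{LSZ} developed a pairwise imputation test. To our knowledge, it was not known whether the ordinary $K$-sample test is valid under monotone response.

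This paper gives sharp bounds for every system of pairwise comparisons (Theorem \ref{thm:bounds}) and shows where explicit bounds stop (Theorems \ref{thm:dich} and \ref{thm:noform}). It then proves that the sharp null is least favorable for monotone response (Theorem \ref{thm:frt}), and constructs finite-sample confidence limits (Theorem \ref{thm:ci}). Section \ref{sec:setup} defines the parameters, Section \ref{sec:bounds} presents the bounds, and Section \ref{sec:inf} treats inference. Section \ref{sec:app} gives an application and Section \ref{sec:end} concludes. The Appendix contains the proofs.

\section{Causal Inference with Several Treatments}\label{sec:setup}

\subsection{Potential outcomes}

Unit $i$ has potential outcomes $Y_i=\{Y_i(1),\ldots,Y_i(K)\}$ in $\{0,\ldots,J-1\}$, and there is no interference. The symbol $\pr$ denotes either a proportion among $N$ units or a probability in a super population. We take the marginals $p_{kj}=\pr\{Y(k)=j\}$ as given. The sharp bounds of a parameter are its extreme values over all $N\times K$ tables, or all joint distributions, with these marginals. As $J$ is arbitrary, the finite-population results also cover real-valued outcomes.

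\subsection{Causal parameters}

A \emph{comparison} $k\to l$, for $k\ne l$, is a condition
\[
y_k\le g_{kl}(y_l),\qquad g_{kl}:\{0,\ldots,J-1\}\to\{-1,\ldots,J-1\}\ \text{nondecreasing}.
\]
The choices $g_{kl}(j)=j$ and $g_{kl}(j)=j-1$ give $y_k\le y_l$ and $y_k<y_l$. Two comparisons $k\to l$ can be merged by taking the minimum of their functions. A \emph{comparison event} $\cE$ is an intersection of comparisons. Its \emph{graph} has the arms as vertices and the comparisons as arrows. Our parameter is
\[
\tau=\pr(Y\in\cE).
\]

\begin{example}
The following are comparison events:
\begin{itemize}
\item monotone dose response, $y_1\le\cdots\le y_K$ \citep{Man}, and any other weak or strict ranking;
\item treatment 1 is best, $y_k\le y_1$ for all $k$;
\item monotonicity in every factor of a factorial design, or in any partial order on the arms;
\item $y_k-y_l\le\delta_{kl}$ for all $k\neq l$, so that $\tau$ is the joint distribution function of all individual contrasts.
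\end{itemize}
The last case is a $K$-arm version of the problem of Kolmogorov that \citet{Mak} solved for two variables.
\end{example}

\section{Sharp Bounds}\label{sec:bounds}

\subsection{Closed-form expressions}

A \emph{box} is a product $B=B_1\times\cdots\times B_K$ of nonempty intervals $B_k=[a_k,b_k]$ of categories. It lies in $\cE$ exactly when $b_k\le g_{kl}(a_l)$ for every comparison.

We also need a network with nodes $(k,j)$, $-1\le j\le J-1$. All nodes $(k,-1)$ are merged into a source, and all nodes $(k,J-1)$ into a sink. For $0\le j\le J-1$ the arcs are
\begin{equation}\label{eq:net}
\begin{aligned}
&\text{from }(k,j-1)\text{ to }(k,j), &&\text{of length }p_{kj};\\
&\text{from }(k,j)\text{ to }(k,j-1), &&\text{of length }0;\\
&\text{from }(k,g_{kl}(j))\text{ to }(l,j), &&\text{of length }0,\text{ for each comparison }k\to l.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:bounds}
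For every comparison event, in a finite population or a super population, the sharp bounds of $\tau$ are
\begin{align*}
\tau_L&=\max\Big[0,\ 1-\min_{B\subseteq\cE}\sum_{k=1}^K\pr\{Y(k)\notin B_k\}\Big],\\
\tau_U&=\text{the length of a shortest path from source to sink in \eqref{eq:net}},
\end{align*}
where the minimum is over boxes and is $+\infty$ if $\cE$ is empty. Both bounds are attained, and both are computable in time polynomial in the size of the input.
\end{theorem}

For partial orders the network can be eliminated.

\begin{corollary}\label{cor:order}
If $\cE=\{y: y_k\le y_l\text{ whenever }k\prec l\}$ for a partial order $\prec$, then
\begin{equation}\label{eq:chain}
\tau_U=\min_{k_1\prec\cdots\prec k_r}\ \min_{-1=j_0\le\cdots\le j_r=J-1}\ \sum_{s=1}^r\pr\{j_{s-1}<Y(k_s)\le j_s\}.
\end{equation}
For monotone dose response, only the chain $1\prec\cdots\prec K$ is needed in \eqref{eq:chain}, and
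\[
\tau_L=\max\Big[0,\ \max_{0=j_0\le\cdots\le j_K=J-1}\sum_{k=1}^K\pr\{j_{k-1}\le Y(k)\le j_k\}-(K-1)\Big].
\]
For the event that treatment 1 is best,
\begin{align*}
\tau_L&=\max\Big(0,\ \max_j\Big[\pr\{Y(1)\ge j\}-\sum_{k>1}\pr\{Y(k)>j\}\Big]\Big),\\
\tau_U&=1+\min_{k>1}\min_j\big[\pr\{Y(1)\ge j\}-\pr\{Y(k)\ge j\}\big].
\end{align*}
\end{corollary}

With $K=2$ these are the bounds in Proposition 1 of \citet{LDD}. For $K>2$, combining two-arm bounds can lose nearly all the information.

\begin{example}
Let $J=K$, and let $Y(k)$ be uniform on all categories except $k-1$. For every $k<l$, the sharp upper bound of $\pr\{Y(k)\le Y(l)\}$ is $1-1/(K-1)$. Taking $j_k=k-1$ in \eqref{eq:chain} shows that no unit at all has a monotone response.
\end{example}

With a discrete pretreatment covariate, apply Theorem \ref{thm:bounds} in each stratum and average. The averages are sharp, because the strata can be filled in separately.

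\subsection{The limits of closed-form bounds}

An \emph{ordinal relation} is a set $R\subseteq\mathbb Q^r$, $r\ge2$, such that membership depends only on the ordering of the coordinates, ties included. Examples are ``$y_2$ lies between $y_1$ and $y_3$'' and ``$y_1$ is not the smallest of $y_1,y_2,y_3$.'' An \emph{$R$-event} is an intersection of conditions of the forms $y_k\le y_l$ and $(y_{k_1},\ldots,y_{k_r})\in R$, each involving distinct arms.

\begin{theorem}\label{thm:dich}
Fix an ordinal relation $R$.
\begin{enumerate}
\item[(a)] If $R$ is an intersection of conditions $y_k\le y_l$ and $y_k<y_l$, then Theorem \ref{thm:bounds} gives the sharp bounds for every $R$-event.
\item[(b)] Otherwise it is NP-hard to decide, given an $R$-event and the marginals, whether the sharp upper bound on its probability is one. This holds for a super population with $J=2r$ and all $p_{kj}$ multiples of $1/3$, and for a finite population with $N=3$.
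\end{enumerate}
\end{theorem}

Theorem \ref{thm:dich} is in the spirit of the finite-domain dichotomy of \citet{KZ}. It concerns families of events with $K$ growing, so an individual event outside the class may still have simple bounds. The next obstruction needs neither many arms nor a complexity assumption.

Let $\theta=\E\,\psi(Y)$ in a super population, where $\psi$ is integer-valued and depends only on the ordering of its arguments. Say that a sharp bound of $\theta$ has a \emph{closed form} if some positive integer $d$ has the following property. For every $J$, $d$ times the bound can be built from the $p_{kj}$ and the constant 1 by finitely many sums, differences, maxima and minima. The expression may depend on $J$ in any way, so this is a weak requirement. The bounds of \citet{LDD}, \citet{LZD} and Theorem \ref{thm:bounds} meet it with $d=1$.

\begin{theorem}\label{thm:noform}
For $K=2$, both sharp bounds of every such $\theta$ have closed forms. For $K=3$, let $\pi_k$ be the probability that treatment $k$ is the only one that fails to give the unit's best outcome. The sharp upper bound of $\theta=2\pi_1+\pi_2+\pi_3$ has no closed form.
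\end{theorem}

\section{Statistical Inference}\label{sec:inf}

Now fix a population of $N$ units and assign $n_k$ of them to arm $k$ completely at random. We observe the arm $Z_i$ and the outcome $Y_i^\obs=Y_i(Z_i)$. The symbols $\Pr$ and $\E$ refer to the randomization. We call a graph a \emph{forest} if it has no cycle when directions are ignored; two opposite arrows count as a cycle.

\subsection{Randomization tests of monotone response}

For a partial order $\prec$ on the arms, consider
\[
H_\prec:\quad Y_i(k)\le Y_i(l)\quad\text{for all units }i\text{ and all }k\prec l.
\]
Break ties by the unit index, that is, replace $Y_i(k)$ by $NY_i(k)+i-1$. This preserves $H_\prec$. Call a pair of units $(i,i')$ \emph{concordant} if $Z_i\prec Z_{i'}$ and $Y_i^\obs<Y_{i'}^\obs$. Let $T$ be any function of the arm labels and the set of concordant pairs that is invariant to renumbering the units and does not decrease when the set grows. Write $\Pr_0$ for its distribution under Fisher's sharp null of no effect.

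\begin{theorem}\label{thm:frt}
Suppose that the Hasse diagram of $\prec$ is a forest. For any arm sizes and any population satisfying $H_\prec$,
\[
\Pr(T\le t)\le{\Pr}_0(T\le t)\qquad\text{for all }t.
\]
Hence the ordinary permutation $p$-value $\Pr_0(T\le T^\obs)$ is valid for $H_\prec$.
\end{theorem}

The theorem covers any number of ordered doses, umbrella orders with a known peak, and comparisons of many treatments with one control. For example, take $T$ to be the number of concordant pairs and reverse the order of the doses. The usual test of \citet{Jon} for an increasing trend is then valid under the null hypothesis that no unit's outcome ever increases with dose.

The two-arm argument of \citet{CDLM} compares the true population with a no-effect population, one assignment at a time. This fails with four doses. Units with outcomes $(0,0,3,3)$ and $(1,1,2,2)$ are both monotone, yet each can exceed the other while receiving the lower dose. Our proof instead uses a bijection between assignments (Lemma \ref{lem:couple}).

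\subsection{Confidence limits}

Let $n_1=\cdots=n_K=n$ and $0<\alpha<1$. Given a comparison event $\cE$, define two statistics from the original outcomes:
\begin{itemize}
\item $\Lambda$ is the largest number of disjoint $K$-tuples of units, one from each arm, whose observed outcomes form a point of $\cE$;
\item $\nu$ is the largest number of disjoint pairs of units whose observed outcomes violate the comparison between their arms.
\end{itemize}
By Theorem \ref{thm:bounds} and its proof, the plug-in bounds are $\widehat\tau_U=\Lambda/n$ and $\widehat\tau_L=1-\min(\nu,n)/n$.

The reference distributions come from a uniformly random word $w$ with $n$ copies of each letter $1,\ldots,K$.
\begin{itemize}
\item For $0\le M\le N$, let $\Lambda_M$ be the largest number of disjoint $K$-tuples among the first $M$ positions, with one copy of each letter, in which $k$ precedes $l$ for every comparison $k\to l$.
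\item Let $b=(b_e)$ be nonnegative integers indexed by the comparisons, with sum $|b|\le N$. Cut the first $|b|$ positions into consecutive blocks of lengths $b_e$. In the block of $e=(k\to l)$, count the largest number of disjoint pairs in which an $l$ precedes a $k$. Let $V_b$ be the total over the blocks.
\end{itemize}
With the observed statistics held fixed, put
\[
\widehat\tau^+=\frac1N\max\{M:\Pr(\Lambda_M\le\Lambda^\obs)>\alpha\},\qquad
\widehat\tau^-=1-\frac1N\max\{|b|:\Pr(V_b\le\nu^\obs)>\alpha\}.
\]

\begin{theorem}\label{thm:ci}
There is a constant $c_K$, depending only on $K$, such that the following hold for every $J$, every finite population and every comparison event.
\begin{enumerate}
\item[(a)] $\Pr(\widehat\tau^-\le\tau)\ge1-\alpha$ and $\E(\tau_L-\widehat\tau^-)_+\le c_K(\alpha N)^{-1/2}$.
\item[(b)] If the graph is a forest, then $\Pr(\tau\le\widehat\tau^+)\ge1-\alpha$ and $\E(\widehat\tau^+-\tau_U)_+\le c_K(\alpha N)^{-1/2}$.
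\item[(c)] Suppose only that the graph has no directed cycle. For each of its $m$ maximal directed paths, delete all other comparisons and compute $\widehat\tau^+$ at level $\alpha/m$. The smallest of these limits satisfies the conclusions of (b).
\end{enumerate}
\end{theorem}

Thus every partial-order event has an exact two-sided interval. No uniqueness of the optimal box or path is required, and there is no tuning parameter. For dose response, the upper limit is optimal in a natural class and its reference distribution is explicit.

\begin{proposition}\label{prop:rsk}
Let $\cE=\{y_1\le\cdots\le y_K\}$.
\begin{enumerate}
\item[(a)] If $J\ge N+2$, then $\widehat\tau^+$ is the smallest valid upper confidence limit that is a nondecreasing function of $\Lambda$.
\item[(b)] Given the letter counts $m=(m_1,\ldots,m_K)$ in the first $M$ positions,
\[
\Pr(\Lambda_M=r\mid m)=\frac{m_1!\cdots m_K!}{M!}\sum_{\lambda:\ \lambda_K=r}f^\lambda\kappa_{\lambda m}.
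\]
The sum is over partitions $\lambda_1\ge\cdots\ge\lambda_K\ge0$ of $M$. Here $f^\lambda$ counts standard Young tableaux and $\kappa_{\lambda m}$ is the Kostka number.
\item[(c)] As $n\to\infty$, $(n-\Lambda_N)/\sqrt n$ converges in distribution to the largest eigenvalue of $H_0$. Here $H_0$ is a $K\times K$ Hermitian matrix with zero diagonal and independent complex Gaussian entries of mean zero and variance one above it.
\end{enumerate}
\end{proposition}

For $K=2$, part (c) is Smirnov's limit law, with tail $\exp(-x^2)$. Parts (b) and (c) apply known links between words, queues and random matrices \citep{Gre,Bar,OC}.

\section{Application}\label{sec:app}

We return to the taste-testing data of \citet{BKC}, which \citet{LDD} analyzed two treatments at a time. The counts in categories $0,\ldots,4$ are
\[
\mathrm C:(14,13,6,7,0),\qquad \mathrm D:(11,15,3,5,8),\qquad \mathrm E:(0,2,10,30,2).
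\]
Let $\tau$ be the proportion of tasters who would rate E at least as highly as both alternatives. The plug-in lower bounds for E against C and against D are $0.780$ and $0.645$. Combining them as in \citet{KT} gives $0.425$. Corollary \ref{cor:order}, with $j=3$, gives the sharp value $32/44-8/42=0.537$. The upper bound is $0.855$. So the estimated marginals imply that E is best for a majority, which the combined pairwise bounds do not show. These figures are point estimates without bias correction.

\section{Concluding Remarks}\label{sec:end}

Systems of pairwise comparisons have explicit sharp bounds for any number of treatments, and Theorems \ref{thm:dich} and \ref{thm:noform} show that no comparable formula covers all ordinal parameters. Some questions remain. We do not know whether Theorem \ref{thm:frt} holds for every partial order; if it does, it should remove the Bonferroni step in Theorem \ref{thm:ci}(c). Our confidence limits assume equal arm sizes, and the upper limit excludes graphs with directed cycles. We have not treated noncompliance.

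\appendix
\section{Proofs}

\subsection{Two lemmas and their proofs}

Suppose that every $Np_{kj}$ is an integer. Create $Np_{kj}$ \emph{tokens} with arm $k$ and value $j$, so that each arm has $N$ tokens. Write $\bar u$ for the value of token $u$. For $u$ in arm $k$ and $v$ in arm $l$, write $u\Rightarrow v$ if $k\to l$ is a comparison and $\bar u>g_{kl}(\bar v)$. The \emph{conflict graph} joins $u$ and $v$ whenever $u\Rightarrow v$ or $v\Rightarrow u$. It need not be bipartite. Nevertheless, K\"onig's equality holds in the range that matters.

\begin{lemma}\label{lem:konig}
If a maximum matching of the conflict graph has size $\nu<N$, then some box $B\subseteq\cE$ leaves out at most $\nu$ tokens.
\end{lemma}

\begin{proof}
Let $D$ be the set of tokens missed by some maximum matching. Let $A$ be the set of their neighbors outside $D$, and let $C$ be the rest. We use the Gallai--Edmonds theorem \citep[Theorem 3.2.1]{LP}. It says that each component of the subgraph on $D$ is factor-critical, that is, has a perfect matching after any one vertex is deleted. It also says that every maximum matching consists of a perfect matching of $C$, a matching missing exactly one vertex in each component of $D$, and a matching of $A$ into distinct components of $D$.

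Every edge joins two different arms. Since $\nu<N$, every maximum matching therefore misses a token in each arm.

We claim that $D$ contains no edge. Otherwise some component $D_0$ has more than one vertex. Being factor-critical, it is not bipartite, so it contains an odd cycle. Orient each edge of the cycle by $\Rightarrow$. The orientations cannot alternate, so $u\Rightarrow v\Rightarrow x$ for some $u,v,x\in D_0$. Take a maximum matching that misses $u$; it covers the rest of $D_0$. It also misses a token $z$ in the arm of $v$. This is not the arm of $u$, so $z\in D\setminus D_0$. If $\bar z\le\bar v$, then $u\Rightarrow z$. If $\bar z>\bar v$, then $z\Rightarrow x$. In both cases $z$ is adjacent to $D_0$, a contradiction.

It follows that $\nu=|A|+|C|/2$. Fix a token $z_k\in D$ in each arm $k$. Call a token of $C$ in arm $k$ \emph{high} if its value exceeds $\bar z_k$. Let $u\Rightarrow v$ be in $C$, with arms $k$ and $l$. No edge joins $C$ to $D$, so
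\[
\bar z_k\le g_{kl}(\bar v)<\bar u\le g_{kl}(\bar z_l).
\]
Hence $\bar u>\bar z_k$ and $\bar v<\bar z_l$. Every edge within $C$ thus has exactly one high end. As $C$ has a perfect matching, it has $|C|/2$ high tokens.

The high tokens and $A$ together form a vertex cover of size $\nu$. The uncovered tokens include every $z_k$, and no two of them conflict. Let $a_k$ and $b_k$ be the smallest and largest uncovered values in arm $k$. Then $b_k\le g_{kl}(a_l)$ for every comparison, so $\prod_k[a_k,b_k]\subseteq\cE$. Every token outside this box is in the cover.
\end{proof}

The second lemma drives the inference results. Its construction resembles the Lehmer code of a permutation, with the units sorted afresh at each arm.

\begin{lemma}\label{lem:couple}
Suppose that the graph of $\cE$ is a forest, and let $S$ be a set of $M$ units with $Y_i\in\cE$. For each word $w\in\{1,\ldots,K\}^M$ there is an ordering $i_1,\ldots,i_M$ of $S$ such that, when unit $i_a$ is assigned to arm $w_a$, the following hold.
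\begin{enumerate}
\item[(a)] The map from words to assignments of $S$ is a bijection.
\item[(b)] If $a<b$ and $w_a\to w_b$ is a comparison, then the observed outcomes of $i_a$ and $i_b$ satisfy it.
\item[(c)] If all comparisons have the form $y_k\le y_l$, $a<b$, and a directed path leads from $w_a$ to $w_b$, then $Y^\obs_{i_a}\le Y^\obs_{i_b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root each tree of the forest. Let $P_k$ be the set of positions whose letter is $k$ or a descendant of $k$. We define sets of units $S_k$, with $|S_k|=|P_k|$, from the roots downward.

First lay the units on the positions $1,\ldots,M$ in index order. For each root $k$, let $S_k$ be the units lying on $P_k$. Given $S_k$, sort it by $Y_i(k)$, with ties broken by index, and lay it on $P_k$ in that order. Let $v_a(k)$ be the value of $Y(k)$ for the unit now lying at $a\in P_k$. If $w_a=k$, that unit is $i_a$. For each child $l$ of $k$, let $S_l$ be the units now lying on $P_l$. At the end, the observed outcome of $i_a$ is $v_a(w_a)$.

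The assignment determines every $S_k$, because $S_k$ consists of the units assigned to $k$ or its descendants. The index order then determines $P_k$ for each root. Once $P_k$ is known, laying $S_k$ on it in sorted order reveals the positions with letter $k$ and the sets $P_l$ of the children. So the assignment determines $w$. Words and assignments are equal in number, which proves (a).

Let $l$ be a child of $k$. As $a$ runs through $P_l$, the sequences $v_a(k)$ and $v_a(l)$ list the order statistics of $Y(k)$ and of $Y(l)$ over the same set $S_l$. If $x_i\le g(x_i')$ for all $i$, with $g$ nondecreasing, then the order statistics satisfy $x_{(r)}\le g(x'_{(r)})$. Hence $v_a(k)$ and $v_a(l)$ satisfy the comparison between $k$ and $l$, whichever its direction.

For (b), write $w_a=k$ and $w_b=l$. If $k$ is the parent, then $v_a(k)\le v_b(k)\le g_{kl}(v_b(l))$. If $l$ is the parent, then $v_a(k)\le g_{kl}(v_a(l))\le g_{kl}(v_b(l))$. For (c), let $m$ be the vertex of the path nearest the root. Following the path gives
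\[
v_a(w_a)\le\cdots\le v_a(m)\le v_b(m)\le\cdots\le v_b(w_b).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:bounds} and Corollary \ref{cor:order}}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
\emph{Upper bound.} We use the classical duality between shortest paths and potentials. For any population, let $G_k(j)=\pr\{Y\in\cE,\ Y(k)\le j\}$. This function is $0$ at the source and $\tau$ at the sink, and it satisfies
\begin{equation}\label{eq:pot}
0\le G_k(j)-G_k(j-1)\le p_{kj},\qquad G_l(j)\le G_k(g_{kl}(j))\quad\text{for }k\to l.
\end{equation}
So $G$ increases along each arc by at most the length of the arc, and $\tau\le\tau_U$.

Conversely, let $G_k(j)$ be the distance from the source to $(k,j)$. It satisfies \eqref{eq:pot}, with $G_k(-1)=0$ and $G_k(J-1)=\tau_U\le1$. For $0<t\le\tau_U$, put $y_k(t)=\min\{j:G_k(j)\ge t\}$. If $y_l(t)=j$, then $G_k(g_{kl}(j))\ge t$, so $y_k(t)\le g_{kl}(j)$. Thus $y(t)\in\cE$. Give the points $y(t)$ Lebesgue measure in $t$. This uses mass $G_k(j)-G_k(j-1)\le p_{kj}$ from category $j$ of arm $k$. Couple the remaining mass arbitrarily. In a finite population all distances are multiples of $1/N$, and we use the units $y(1/N),y(2/N),\ldots,y(\tau_U)$.

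\emph{Lower bound.} For a box $B\subseteq\cE$, the union bound gives $1-\tau\le\sum_k\pr\{Y(k)\notin B_k\}$. Hence $\tau\ge\tau_L$.

For attainment, first take a finite population, and let $\nu$ be the size of a maximum matching of the conflict graph. Give $\min(\nu,N)$ matched pairs to distinct units, and fill the empty cells of the table with the unused tokens. Each of these units lies outside $\cE$. If $\nu\ge N$, this table has $\tau=0$. If $\nu<N$, it has $\tau\le1-\nu/N\le\tau_L$ by Lemma \ref{lem:konig}. In both cases $\tau=\tau_L$.

This also covers super populations with rational marginals. For general marginals, approximate by rational ones and take a convergent subsequence of the optimal joint distributions. The formula for $\tau_L$ is continuous, so the limit attains it.

\emph{Computation.} Shortest paths take polynomial time. For the lower bound, encode a box by the indicators $1(a_k>j)$ and $1(b_k>j)$. The objective is linear in them. The constraints $a_k\le b_k\le g_{kl}(a_l)$ either fix an indicator or say that one implies another. This is a closure problem, which a minimum cut solves \citep{Pic}.
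\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
Each sum in \eqref{eq:chain} is the length of a walk from source to sink. Conversely, a simple path visits arms $k_1\prec\cdots\prec k_r$ and changes arms at some levels $j_1,\ldots,j_{r-1}$. Its length is at least the sum in \eqref{eq:chain}, where a term with $j_s<j_{s-1}$ is zero. Replacing the $j_s$ by their running maxima only shrinks the intervals. This proves \eqref{eq:chain}.

For dose response, any chain extends to the full one by inserting empty intervals. Any box in $\cE$ is contained in one of the form $\prod_k[j_{k-1},j_k]$. For the best treatment, chains have at most two arms, and any box in $\cE$ is contained in one of the form $[j,J-1]\times[0,j]^{K-1}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:dich} and \ref{thm:noform}}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Part (a) is immediate. For (b), write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum.

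\emph{Step 1: $R$ is not closed under both operations.} Suppose it were. We use an argument going back to \citet{BP}. Each projection $R_{kl}$ on two coordinates is a union of some of $<$, $=$ and $>$. It is closed under $\vee$, so it is not $\ne$. Thus it is an intersection of weak and strict comparisons. Suppose $(y_k,y_l)\in R_{kl}$ for all $k\ne l$, and choose $z^{kl}\in R$ agreeing with $y$ at $k$ and $l$. Then $y=\bigvee_k\bigwedge_{l\ne k}z^{kl}\in R$. So $R$ is the intersection of its projections, and we are in case (a).

Hence there are $s,t\in R$ with $s\wedge t\notin R$ or $s\vee t\notin R$. After relabelling, their entries lie in $\{0,\ldots,J-1\}$ with $J=2r$. We now build an $R$-event, identifying arms with their potential outcomes. All deductions concern a population in which the event has probability one.

\emph{Step 2: followers.} A \emph{switch} is an arm with the two values $0$ (off) and $J-1$ (on). Let $u$ be a switch that is on with probability $q$, and let $a<b$ be categories. Add arms $x\in\{a,b\}$ and $z\in\{a,J-1\}$, each taking its higher value with probability $q$. Impose $u\le z$ and $x\le z$. If $u$ or $x$ is high, then $z$ is high. The three probabilities are equal, so the three arms are high together. Conversely, the conditions hold when all three are high or all three are low. We say that $x$ \emph{follows} $u$.

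\emph{Step 3: negation.} Add a switch $u'$ that is on with probability $1-q$. Add arms $x_h\in\{s_h,t_h\}$ for $h=1,\ldots,r$. Let $x_h$ follow $u$ if $s_h<t_h$, follow $u'$ if $s_h>t_h$, and be constant otherwise. Impose $(x_1,\ldots,x_r)\in R$. If exactly one of $u,u'$ is on, this vector is $s$ or $t$. If both are on, it is $s\vee t$, and if both are off, it is $s\wedge t$. These last two cases have equal probability, and one of them is forbidden. So $u'$ is on exactly when $u$ is off.

\emph{Step 4: reduction from 3-colorability.} Given a graph, create a switch $u_{vc}$ with $q=1/3$ for every vertex $v$ and color $c\in\{1,2,3\}$, together with its negation $u'_{vc}$. Impose $u_{vc}\le u'_{\tilde v\tilde c}$ when $v=\tilde v$ and $c\ne\tilde c$, and also when $v,\tilde v$ are adjacent and $c=\tilde c$.

If the event can have probability one, then at each vertex at most one switch is on. The expected number is one, so exactly one is on. Almost every unit therefore encodes a proper coloring. Conversely, the three cyclic shifts of the colors in a proper coloring give three units in the event with the required marginals. The construction has polynomial size.
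\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noform}]
For $K=2$, duality gives
\[
\theta_U=\min\Big\{\sum_j\phi_1(j)p_{1j}+\sum_j\phi_2(j)p_{2j}:\ \phi_1(j)+\phi_2(j')\ge\psi(j,j')\text{ for all }j,j',\ \phi_1(0)=0\Big\}.
\]
The constraint matrix is totally unimodular, so the minimum can be taken over finitely many integer vertices. This is a closed form. For the lower bound, use $-\psi$.

For $K=3$ we have
\[
\psi(y)=2\cdot1(y_2=y_3>y_1)+1(y_1=y_3>y_2)+1(y_1=y_2>y_3).
\]
Fix $m\ge2$, label the categories $-1,0,\ldots,m$, and measure probability in multiples of $1/(2m)$. Arm 1 has mass 2 at each of $0,\ldots,m-1$. Arms 2 and 3 have mass 1 at each of $0,\ldots,m$, and mass $m-1$ at $-1$. Define
\[
\phi_1(t)=2^{-t},\qquad \phi_2(t)=\phi_3(t)=1-2^{-t}\quad(t\ge0),\qquad\phi_2(-1)=\phi_3(-1)=0.
\]
These functions are nonnegative. Also $\phi_1(t)+\phi_2(t)=1$ for $t\ge0$, and $\phi_1(t')+2\phi_2(t)\ge2$ for $0\le t'<t$. Hence $\psi(y)\le\sum_k\phi_k(y_k)$ on the support. Summing against the marginals gives
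\begin{equation}\label{eq:den}
2m\,\theta\le2\sum_{t=0}^{m-1}2^{-t}+2\sum_{t=0}^m(1-2^{-t})=2m+2-2^{1-m}.
\end{equation}

To attain this value, put mass $2^{t-m}$ on $(t-1,t,t)$ for $1\le t\le m$. Put mass $1-2^{t-m}$ on each of $(t,t,-1)$ and $(t,-1,t)$ for $0\le t\le m-1$. Then move mass $2^{-m}$ from $(1,1,-1)$ to $(1,1,0)$, and the same amount from $(1,-1,1)$ to $(1,0,1)$. This is possible because $m\ge2$.

Arm 1 has mass $2(1-2^{t-m})+2^{t+1-m}=2$ at each $t\in\{0,\ldots,m-1\}$. Arms 2 and 3 have mass 1 at each $t\ge0$, and so mass $m-1$ at $-1$. Every point used satisfies $\psi=\sum_k\phi_k$. Thus \eqref{eq:den} is sharp.

A closed form would make $2md\,\theta_U$ an integer for these marginals. Then $2^{m-1}$ would divide $d$ for every $m$, which is impossible.
\end{proof}

\subsection{Proofs of the inference results}

\begin{proof}[Proof of Theorem \ref{thm:frt}]
Under the sharp null, the arm labels sorted by outcome form a uniformly random word $w$ with $n_k$ copies of letter $k$. The concordant pairs are the positions $a<b$ with $w_a\prec w_b$.

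Under $H_\prec$, apply Lemma \ref{lem:couple} to all $N$ units, with the Hasse diagram as the graph. By (a), the same random word produces a completely randomized assignment. By (c), every concordant pair of positions gives a concordant pair of units; the inequality is strict because ties were broken. So under this coupling $T$ is at least its value under the sharp null.

For the last assertion we use a standard fact. If $X$ is stochastically at least $X_0$, and $F_0$ is the distribution function of $X_0$, then
\begin{equation}\label{eq:pval}
\Pr\{F_0(X)\le\alpha\}\le\Pr\{F_0(X_0)\le\alpha\}\le\alpha.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
\emph{Coverage in (a).} Put each of the $N(1-\tau)$ units outside $\cE$ in the group of one comparison that it violates. Let $b_e$ be the group sizes. Sort the group of $e=(k\to l)$ by $Y_i(k)$. List the groups consecutively, followed by the other units. In this fixed order the assigned arms form a uniformly random word.

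Suppose $i$ precedes $i'$ in group $e$, with $Z_i=l$ and $Z_{i'}=k$. Then
\[
Y_{i'}(k)\ge Y_i(k)>g_{kl}(Y_i(l)),
\]
so their observed outcomes violate $e$. Hence $\nu\ge V_b$. By \eqref{eq:pval}, with probability at least $1-\alpha$ this $b$ is among those in the definition of $\widehat\tau^-$. In that case $\widehat\tau^-\le\tau$.

\emph{Coverage in (b).} Let $S$ be the set of $M=N\tau$ units in $\cE$. Their arm counts have the same distribution as the letter counts in the first $M$ positions of $w$. Given the counts, the assignment of $S$ and the initial subword are both uniform. Lemma \ref{lem:couple}(a,b) therefore couples them so that $\Lambda\ge\Lambda_M$. Apply \eqref{eq:pval} again.

\emph{Accuracy.} Let $X_{ka}$ be the number of letters $k$ among the first $a$ positions, minus $a/K$, and let $\rho=\max_{k,a}|X_{ka}|$. The sequence $X_{ka}/(N-a)$ is a martingale in $a$ \citep{Ser}. With $h=\lfloor N/2\rfloor$, Doob's inequality gives
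\[
\E\max_{a\le h}X_{ka}^2\le\frac{4N^2}{(N-h)^2}\cdot\frac{h(N-h)(K-1)}{(N-1)K^2}\le\frac{4N}{K}.
\]
Reversing the word handles $a>h$. Thus $\E\rho^2\le8N$, and $\rho\le(8N/\alpha)^{1/2}$ with probability at least $1-\alpha$.

In any block of consecutive positions, each letter occurs $a/K\pm2\rho$ times among the first $a$. Put $d=\lfloor4\rho\rfloor+1$. Within a block, the $r$th occurrence of any letter then precedes the $(r+d)$th occurrence of any other. Pairing occurrences in this way gives
\[
V_b\ge|b|/K-K^2(2\rho+d).
\]
For a forest, number the arms so that arrows increase. Form the $r$th tuple from occurrence $r+(k-1)d$ of each letter $k$. This gives
\[
\Lambda_M\ge M/K-2\rho-(K-1)d.
\]
An event of probability greater than $\alpha$ must meet $\{\rho\le(8N/\alpha)^{1/2}\}$. So, for a constant $c$ depending only on $K$,
\begin{equation}\label{eq:acc}
1-\widehat\tau^-\le\nu/n+c(\alpha N)^{-1/2},\qquad \widehat\tau^+\le\widehat\tau_U+c(\alpha N)^{-1/2}.
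\end{equation}

A simple shortest path for the true marginals has length $\tau_U=\sum_k\pr\{Y(k)\in A_k\}$ for some sets $A_k$. The estimate $\widehat\tau_U$ is at most the same sum of sample proportions.

If $\tau_L=0$, there is nothing to prove for $\widehat\tau^-\ge0$. Otherwise fix an optimal box $B$. Every violating pair contains a unit whose outcome is outside the interval $B_k$ of its arm. So $\nu/n$ is at most the sum of the sample proportions outside the $B_k$, which has mean $1-\tau_L$.

Each sample proportion is unbiased, with standard deviation at most $1/(2\sqrt n)$. Together with \eqref{eq:acc}, this proves (a) and (b).

\emph{Part (c).} Deleting comparisons can only increase $\tau$, so coverage follows from (b) and the union bound. The comparisons used by a simple source-to-sink path in \eqref{eq:net} are consecutive arrows of the graph. As there is no directed cycle, they lie on one maximal directed path. The event for that path has the same $\tau_U$ as $\cE$. Apply (b) to it, noting that $m\le2^K$.
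\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rsk}]
(a) Let $M$ units have no effect and the distinct outcomes $1,\ldots,M$. Let the others have $Y(1)=J-1$ and $Y(k)=0$ for $k\ge2$. No monotone tuple can use a unit of the second kind. So $\tau=M/N$, and $\Lambda$ has the distribution of $\Lambda_M$. Suppose a nondecreasing limit $U$ has $U(r)<M/N$ although $\Pr(\Lambda_M\le r)>\alpha$. Then it misses $\tau$ in this population with probability greater than $\alpha$.

(b) Apply the Robinson--Schensted--Knuth correspondence to the reversed subword. Exactly $f^\lambda\kappa_{\lambda m}$ words with counts $m$ have shape $\lambda$. By Greene's theorem for words \citep{Gre,LLT}, the largest union of $r$ strictly decreasing subsequences has as many letters as the first $r$ columns of $\lambda$ have cells. Each such subsequence has length at most $K$. So $r$ disjoint ones of length $K$ exist exactly when $\lambda_K\ge r$. Hence $\Lambda_M=\lambda_K$.

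(c) Generate $w$ by sorting $K$ independent uniform samples of size $n$, with empirical distribution functions $\widehat F_k$. Define
\[
L(f)=\max_{0=t_0\le\cdots\le t_K=1}\sum_k\{f_k(t_k)-f_k(t_{k-1})\}.
\]
By Corollary \ref{cor:order}, $(n-\Lambda_N)/\sqrt n=L(f)$ with $f_k(t)=\sqrt n\{t-\widehat F_k(t)\}$. The map $L$ is Lipschitz in the supremum norm. By Donsker's theorem the limit is $L(\beta)$, where $\beta$ consists of independent Brownian bridges.

Let $W$ be a standard Brownian motion in $\mathbb R^K$. Let $H=H_0+\mathrm{diag}(\xi)$, with $\xi$ an independent standard normal vector. Theorem 1 of \citet{BH}, which extends \citet{Bar}, gives the joint equality in distribution
\[
\big(L(W),\,W(1)\big)\overset{d}{=}\big(\lambda_{\max}(H),\,\xi\big).
\]
Condition on the second component. For almost every $x\in\mathbb R^K$, $L(\beta(t)+tx)$ has the distribution of $\lambda_{\max}\{H_0+\mathrm{diag}(x)\}$. Both are continuous in $x$, so the equality also holds at $x=0$.
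\end{proof}

\end{document}
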